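\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\sn}{\mathbb{S}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\RJ}{\mathcal{R}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}

\begin{document}

\title[The Shifted Funk Transform]
{On the Shifted Funk Transform with Exterior Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 44A12}

\begin{abstract}
Agranovsky and Rubin proved that a weighted change of variables turns
integration over sections of the unit sphere by $k$-planes through an
exterior point into integration over sections by $k$-planes parallel to a
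fixed vector. We give a short proof of this theorem. The weight is read off
from a classical algebraic identity, which describes how the change of
variables stretches chords of the sphere. We also derive the resulting
description of the kernel and the inversion formula, for all continuous
functions and in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sn$ be the unit sphere in $\bbr^{n+1}$ and let $1<k\le n$. This note
concerns the operators
\begin{equation}\label{defs}
(F_af)(\tau)=\int\limits_{\sn\cap\,\tau} f\,d\sigma,\qquad
(\Pi_af)(\zeta)=\int\limits_{\sn\cap\,\zeta} f\,d\sigma,
\end{equation}
known as the {\it shifted Funk transform} and the {\it parallel slice
transform}. Here $\tau$ is a $k$-plane containing the point $a$, $\zeta$ is
a $k$-plane parallel to the vector $a\ne0$, and $d\sigma$ is the
$(k-1)$-dimensional area element. The problem is to determine which part of
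$f$ can be recovered from these integrals, and how.

The answer depends on the position of $a$. For $a=0$ one recovers the even
part of $f$; see Funk \cite{Fu} and Helgason \cite{H}. For $|a|=1$ one
recovers all of $f$; see Rubin \cite{Ru21} and the references there. Centers
with $0<|a|<1$ were treated by Salman \cite{Sa}, Quellmalz \cite{Q,Q1},
Rubin \cite{Ru19}, and Agranovsky and Rubin \cite{AR1}. For $\Pi_a$ with
$k=n$, see Hielscher and Quellmalz \cite{HQ} and Rubin \cite{Ru19a}.

The case $|a|>1$ was settled by Agranovsky and Rubin \cite{AR2}. Their main
theorem is the factorization
\begin{equation}\label{main0}
F_af=(\Pi_aMf)\circ\vp,\qquad Mf=\lam^{k-1}\,(f\circ\vp),
\end{equation}
where the automorphism $\vp$ of the ball and the function $\lam$ are given
by \eqref{phi} below. The kernel and the inverse of $F_a$ are deduced from
it.

The issue in \eqref{main0} is to find the Jacobian of $\vp$ on a section of
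the sphere. In \cite[Section 6]{AR2} the section is thickened by a bump
function, and the resulting limit is evaluated in two ways. This takes two
formulas from \cite{AR1}, polar decomposition of matrices, bispherical
coordinates, the implicit function theorem, and a determinant identity. A
second proof, due to Agranovsky \cite[Sections 3--5]{Ag}, is
group-theoretic. It starts from the Jacobian on the whole sphere and uses
uniqueness of invariant measures, Cartan's theorem on holomorphic
automorphisms, and the centers and radii of the image spheres. The work
closest to ours is that of Quellmalz \cite[Lemma 3.3]{Q1} on the case
$|a|<1$, $k=n$. He differentiates the corresponding map in coordinates and
expands a Gram matrix to show that the map is conformal.

We also rely on conformality, but obtain it without computing any partial
derivative. On the sphere, the known formula for $1-\vp x\cdot\vp y$
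\cite[Theorem 2.2.2]{Rud} says that
\begin{equation}\label{chord0}
|\vp x-\vp y|^2=\lam(x)\lam(y)\,|x-y|^2 .
\end{equation}
Thus lengths at $y$ are multiplied by $\lam(y)$ in all directions, and
$(k-1)$-dimensional areas by $\lam(y)^{k-1}$. Relations of the form
\eqref{chord0} are classical in M\"obius geometry \cite{Ah}, and the formula
from \cite{Rud} serves in \cite{Ag} for auxiliary calculations. Our
contribution is the observation that it replaces the entire computation of
the Jacobian.

{\bf Plan of the Paper and Main Results.} Section 2 fixes the notation and
recalls the Radon-John transform. In Section 3 we reduce $\Pi_a$ to that
transform by orthogonal projection, as was done in \cite{Ru19a,AR2}.
Section 4 verifies two identities for $\vp$ and describes the action of
$\vp$ on planes.

In Section 5 we state \eqref{main0} as Theorem \ref{main} and deduce the
kernel and the inversion formula (Theorems \ref{kernel} and \ref{inverse}).
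These three statements cover Theorems 5.1, 5.3, and 5.4 of \cite{AR2} in
full. Theorem \ref{main} is proved in Section 6, and its proof depends only
on Section 4. The one result quoted without proof is the Euclidean inversion
formula \eqref{RJinv}. As in \cite{AR2}, it is a component of the inversion
formula for $F_a$. Theorems \ref{main} and \ref{kernel} do not need it.

\section{Preliminaries}

\subsection{Notation}
From now on $|a|>1$ and $1<k\le n$. The open unit ball in $\bbr^{n+1}$ is
denoted by $\B$. Among the affine $k$-planes meeting $\B$, those containing
$a$ form the set $\T_a$, and those parallel to $a$ form the set $\Z_a$.
These sets are the domains of the functions $F_af$ and $\Pi_af$. Put
\[
\tilde a=\frac{a}{|a|},\qquad b=\frac{a}{|a|^2},\qquad s=\sqrt{1-|b|^2},
\]
so that $a\cdot b=1$ and $a-b=s^2a$. The orthogonal projections onto
$\bbr a$ and $a^\perp$, and the reflection in $a^\perp$, are
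\[
\rP x=(b\cdot x)\,a,\qquad \rQ x=x-\rP x,\qquad \rR_ax=\rQ x-\rP x .
\]

\subsection{The Radon-John Transform}
Let $1\le d<n$ and $\psi\in L^1(\bbr^n)$. We write $(\RJ\psi)(\omega)$ for
the integral of $\psi$ over the affine $d$-plane $\omega$. The operator
$\RJ$ is injective. Indeed, given $\xi\in\bbr^n$, choose a $d$-dimensional
subspace $\omega_0\perp\xi$. By Fubini's theorem,
\[
\hat\psi(\xi)=\int_{\omega_0^\perp}e^{-iu\cdot\xi}\,
(\RJ\psi)(\omega_0+u)\,du,
\]
so $\RJ\psi=0$ implies $\hat\psi=0$.

Any expression for the left inverse $\RJ^{-1}$ on $L^1$ will serve below.
The one chosen in \cite{AR2} comes from \cite[Theorem 3.5]{Ru13}. Let
$\Phi=\RJ\psi$, let $\Phi_z(t)$ be the mean of $\Phi$ over the $d$-planes at
distance $t$ from $z$, and put $m=[d/2]$, $\alpha=m+1-d/2$. Then
$\psi=\RJ^{-1}\Phi$ is the $L^1$-limit
\begin{equation}\label{RJinv}
\psi(z)=\lim_{t\to0}\frac{2\,t^{2\alpha}}{\pi^{d/2}\,\Gamma(\alpha)}
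\Big(\!-\frac1{2t}\frac{\partial}{\partial t}\Big)^{m+1}
\bigg[t^d\!\int_t^\infty\!
\frac{\Phi_z(r)\,r^{-2m-1}\,dr}{(r^2-t^2)^{1-\alpha}}\bigg].
\end{equation}
We shall take $d=k-1$ and identify $\bbr^n$ with $a^\perp$.

\section{Parallel Slice Transforms}

The planes in $\Z_a$ are the sets $\omega+\bbr a$, where $\omega$ is a
$(k-1)$-plane in $a^\perp$ whose distance $|\omega|$ from the origin is less
than $1$. For $G\in\Pi_a(C(\sn))$ put
\[
\Phi(\omega)=(1-|\omega|^2)^{-1/2}\,G(\omega+\bbr a)\quad
\text{if } |\omega|<1,
\]
put $\Phi(\omega)=0$ otherwise, and define
\begin{equation}\label{Piinv}
(\Pi_a^{-1}G)(y)=\tfrac12\,|y\cdot\tilde a|\,(\RJ^{-1}\Phi)(\rQ y),
\qquad y\in\sn\setminus a^\perp .
\end{equation}
Here $\RJ^{-1}\Phi$ is taken continuous in the open unit ball of $a^\perp$,
and $\Pi_a^{-1}G$ is extended to $\sn\cap a^\perp$ by continuity. The next
proof shows that both are possible.

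\begin{lemma}\label{slice}
Let $h\in C(\sn)$ and $h^+=(h+h\circ\rR_a)/2$. Then $\Pi_ah=0$ if and only
if $h^+=0$. Moreover, $\Pi_a^{-1}\Pi_ah=h^+$.
\end{lemma}

\begin{proof}
Define $\psi$ on the open unit ball of $a^\perp$ by
\begin{equation}\label{psi}
\psi(\rQ y)=\frac{2h^+(y)}{|y\cdot\tilde a|},
\qquad y\in\sn\setminus a^\perp,
\end{equation}
and extend it by zero. It is continuous in that ball, and it is integrable
because $|y\cdot\tilde a|=(1-|\rQ y|^2)^{1/2}$.

The section $\sn\cap(\omega+\bbr a)$ is a sphere of radius
$r=(1-|\omega|^2)^{1/2}$ centered at a point $u\in\omega$. The projection
$\rQ$ maps each of its halves $\pm\, y\cdot a>0$ diffeomorphically onto
$\omega\cap\B$. The Jacobian is the absolute value of the inner product of
the unit normals $(y-u)/r$ and $\tilde a$, that is, $|y\cdot\tilde a|/r$.
Adding the two halves, we get
\[
(\Pi_ah)(\omega+\bbr a)=r\,(\RJ\psi)(\omega).
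\]
Thus $\Phi=\RJ\psi$ when $G=\Pi_ah$. Both claims now follow from
\eqref{psi} and the injectivity of $\RJ$.
\end{proof}

\section{The Basic Automorphism of $\sn$}

Set
\begin{equation}\label{phi}
\vp y=\frac{b-\rP y-s\,\rQ y}{1-b\cdot y},\qquad
\lam(y)=\frac{s}{1-b\cdot y}.
\end{equation}
Both are smooth near the closed ball $\overline\B$, and $\lam>0$ there. In
\cite{AR2}, $b$ and $\vp$ are denoted by $a^*$ and $\vp_{a^*}$. The facts in
the next lemma are known; see \cite[Theorem 2.2.2]{Rud} and, for
\eqref{ray}, the proof of \cite[Lemma 4.1]{AR2}. We verify them directly.

\begin{lemma}\label{ident}
For $x,y\in\overline\B$,
\begin{align}
1-\vp x\cdot\vp y&=\lam(x)\lam(y)\,(1-x\cdot y),\label{dot}\\
\vp y&=a-\lam(y)\,(\rQ y+sa).\label{ray}
\end{align}
The map $\vp$ is an involution of $\B$ and of $\sn$, and
$\lam(\vp y)=1/\lam(y)$.
\end{lemma}

\begin{proof}
Since $(b\cdot x)(b\cdot y)=|b|^2\,\rP x\cdot\rP y$, we have
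\[
(1-b\cdot x)(1-b\cdot y)-(b-\rP x)\cdot(b-\rP y)=s^2(1-\rP x\cdot\rP y).
\]
Subtracting $s^2\,\rQ x\cdot\rQ y$ and dividing by
$(1-b\cdot x)(1-b\cdot y)$ gives \eqref{dot}. Its case $x=y$ shows that
$\vp$ maps $\B$ into $\B$ and $\sn$ into $\sn$. Next,
\[
(1-b\cdot y)(a-\vp y)=(a-\rP y)-(b-\rP y-s\,\rQ y)=s\,(\rQ y+sa),
\]
which is \eqref{ray}. It yields $1-b\cdot\vp y=s\lam(y)$, that is,
$\lam(\vp y)=1/\lam(y)$, and also $\rQ\vp y=-\lam(y)\rQ y$. Applying
\eqref{ray} once more, we find
$\vp(\vp y)=a+\rQ y-(1-b\cdot y)\,a=y$.
\end{proof}

By \eqref{ray}, for every linear subspace $V$ and every $y\in\overline\B$,
\begin{equation}\label{incid}
\vp y\in a+V\quad\Longleftrightarrow\quad \rQ y+sa\in V .
\end{equation}

\begin{lemma}\label{planes}
The relation $\vp(\zeta\cap\overline\B)=\tau\cap\overline\B$ is a one-to-one
correspondence between the planes $\tau\in\T_a$ and $\zeta\in\Z_a$.
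\end{lemma}

\begin{proof}
If $\tau=a+V\in\T_a$, then $V\not\subset a^\perp$, because $a+a^\perp$
misses $\B$. By intersection with the hyperplane $sa+a^\perp$, the
$k$-dimensional subspaces $V\not\subset a^\perp$ correspond bijectively to
the $(k-1)$-planes $sa+\omega$, $\omega\subset a^\perp$. The right side of
\eqref{incid} then says that $y$ lies in $\zeta=\omega+\bbr a$. Since $\vp$
permutes $\overline\B$ and $\B$, the stated relation holds, and $\zeta$
meets $\B$ exactly when $a+V$ does.
\end{proof}

For corresponding planes we write $\zeta=\vp\tau$ and $\tau=\vp\zeta$.

\section{Injectivity and Inversion of $F_a$}

For a function $f$ on $\sn$, let
\begin{equation}\label{M}
(Mf)(y)=\lam(y)^{k-1}f(\vp y).
\end{equation}
This is the operator $M_{a^*}$ of \cite{AR2}. It preserves $C(\sn)$, and
$M^{-1}=M$ by Lemma \ref{ident}.

\begin{theorem}\label{main}
Let $|a|>1$, $1<k\le n$, and $f\in C(\sn)$. Then
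\begin{equation}\label{fact}
(F_af)(\tau)=(\Pi_aMf)(\vp\tau)\qquad\text{for all }\tau\in\T_a .
\end{equation}
\end{theorem}

The proof is given in Section 6. To draw the consequences, we need the
counterpart of the reflection $\rR_a$. For $x\in\sn$, let $\tau_ax$ be the
other point of $\sn$ on the line through $a$ and $x$, with $\tau_ax=x$ if
the line is tangent. Put
\[
(W_af)(x)=\left(\frac{|a|^2-1}{|x-a|^2}\right)^{k-1}f(\tau_ax).
\]

\begin{lemma}\label{refl}
We have $MW_af=(Mf)\circ\rR_a$. In particular, $W_a$ is an involution of
$C(\sn)$.
\end{lemma}

\begin{proof}
Let $y\in\sn$, $x=\vp y$, and $v=\rQ y+sa$. By \eqref{ray}, the line through
$a$ and $x$ is $a+\bbr v$. By \eqref{incid}, a point $\vp y'$, $y'\in\sn$,
lies on this line exactly when $\rQ y'=\rQ y$, that is, when $y'=y$ or
$y'=\rR_ay$. Hence $\tau_ax=\vp\rR_ay$. Moreover, by \eqref{ray}, the roots
of the quadratic equation $|a-tv|^2=1$ are $\lam(y)$ and $\lam(\rR_ay)$,
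with a double root in the tangent case. Their product is $(|a|^2-1)/|v|^2$,
while $|x-a|=\lam(y)|v|$. Therefore
\[
\frac{|a|^2-1}{|x-a|^2}=\frac{\lam(\rR_ay)}{\lam(y)},
\]
and $(MW_af)(y)=\lam(\rR_ay)^{k-1}f(\vp\rR_ay)=(Mf)(\rR_ay)$.
\end{proof}

In the notation of Lemma \ref{slice}, this means that
\begin{equation}\label{even}
(Mf)^+=\tfrac12\,M(f+W_af).
\end{equation}

\begin{theorem}\label{kernel}
The kernel of $F_a$ in $C(\sn)$ is $\{f: f=-W_af\}$, and $F_a$ is injective
on $\{f\in C(\sn): f=W_af\}$.
\end{theorem}

\begin{proof}
By \eqref{fact} and Lemma \ref{planes}, $F_af=0$ if and only if
$\Pi_aMf=0$. By Lemma \ref{slice} and \eqref{even}, this is equivalent to
$f+W_af=0$. If also $f=W_af$, then $f=0$.
\end{proof}

\begin{theorem}\label{inverse}
If $f\in C(\sn)$ and $g=F_af$, then
\[
\tfrac12\,(f+W_af)=M^{-1}\Pi_a^{-1}(g\circ\vp),
\]
where $M^{-1}=M$ and $\Pi_a^{-1}$ is given by \eqref{Piinv}. In particular,
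the right side equals $f$ whenever $f=W_af$.
\end{theorem}

\begin{proof}
By \eqref{fact}, $g\circ\vp=\Pi_aMf$ on $\Z_a$. Lemma \ref{slice} gives
$\Pi_a^{-1}(g\circ\vp)=(Mf)^+$, and it remains to use \eqref{even}.
\end{proof}

\section{Proof of Theorem \ref{main}}

For unit vectors, $|x-y|^2=2(1-x\cdot y)$. Since $\vp$ preserves $\sn$,
identity \eqref{dot} becomes
\[
|\vp x-\vp y|^2=\lam(x)\lam(y)\,|x-y|^2,\qquad x,y\in\sn .
\]
Let $x=x(t)$ be a smooth curve in $\sn$ with $x(0)=y$ and $x'(0)=w$.
Dividing by $t^2$ and letting $t\to0$, we get
\[
|d\vp_y(w)|=\lam(y)\,|w|
\]
for every vector $w$ tangent to $\sn$ at $y$. So on the tangent space,
$d\vp_y$ is $\lam(y)$ times a linear isometry, and it multiplies all
$(k-1)$-dimensional volumes by $\lam(y)^{k-1}$.

Let $\tau\in\T_a$ and $\zeta=\vp\tau$. By Lemmas \ref{ident} and
\ref{planes}, $\vp$ is a diffeomorphism of $\sn\cap\zeta$ onto
$\sn\cap\tau$. The substitution $x=\vp y$ gives
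\[
\int\limits_{\sn\cap\,\tau}f(x)\,d\sigma(x)
=\int\limits_{\sn\cap\,\zeta}f(\vp y)\,\lam(y)^{k-1}\,d\sigma(y),
\]
which is \eqref{fact}. \qed

\begin{remark}
Neither the continuity of $f$ nor the shape of the section was used in the
change of variables. For every smooth $(k-1)$-dimensional submanifold
$\Sigma\subset\sn$ and every $f$ integrable on $\vp\Sigma$, the integral of
$f$ over $\vp\Sigma$ equals that of $Mf$ over $\Sigma$.
\end{remark}

\begin{remark}
Section 7 of \cite{AR2} is independent of the results above. Its Theorem 7.1
(in the arXiv version) asserts, for any center $c$ and $k<\ell\le n$, that
the mean of $f$ over the section by an $\ell$-plane $E\ni c$ is the average
of the means over the sections by the $k$-planes $\tau$ with
$c\in\tau\subset E$. We do not reprove it, because it fails in this
generality. Take $0<|c|<1$, $E\ni0$, and $f(x)=c\cdot x$. The mean of $f$
over $\sn\cap E$ is zero, whereas its mean over $\sn\cap\tau$ is
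$\operatorname{dist}(0,\tau)^2$, which is positive for almost all $\tau$.
\end{remark}

\end{document}
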